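\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[numbers]{natbib}

\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Partial MDP Convolutional Codes from \\ the Rearrangement Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mart{\'i}nez-Pe\~nas and Napp gave a Singleton-type bound on the column distances of locally repairable convolutional codes (LRCCs), and showed that it is attained by explicit partial maximum distance profile (partial MDP) codes. A short and self-contained proof of this result is given in this work. The deepest ingredient of the original proof is a maximum sum-rank distance convolutional code, imported from earlier works on superregular matrices. It is replaced here by the solution set of one explicit equation. The dimension, the degree and the column distances of this code all follow from one determinant lemma, which is proven by the rearrangement inequality. The bound and the passage from the outer code to the LRCC are obtained by counting zeros. As a by-product, the divisibility condition on the degree of the code is removed, and the degree of the field extension drops from exponential to polynomial in the code parameters.
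\end{abstract}

\section{Introduction} \label{sec intro}

In a distributed storage system, a locally repairable code \cite{gopalan, kamath} rebuilds a failed node from a few other nodes, and keeps some global redundancy for larger failures. Partial MDS codes \cite{blaum, gopalan-MR} make the best possible use of that redundancy. Convolutional codes save on repair in another way, since their erasures can be corrected inside a sliding window whose length is adapted to the damage \cite{tomas}. The number of erasures tolerated in a window of $j+1$ blocks is governed by the $j$th column distance $\dd_j^c$.

The two approaches were combined by Mart{\'i}nez-Pe\~nas and Napp \cite{lrcc} in \textit{locally repairable convolutional codes} (LRCCs). For length $n$, dimension $k$, locality $r$ and local distance $\partial$, set
\begin{equation}
B_j = (n-k)(j+1) - \left( \left\lceil \frac{k(j+1)}{r} \right\rceil - 1 \right)(\partial - 1) + 1 .
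\label{eq B}
\end{equation}
The main result of \cite{lrcc} is that explicit partial MDP codes exist and attain a Singleton-type bound. It has three parts.
\begin{enumerate}
\item
The bound $\dd_j^c \leq B_j$ holds for $j=0$, and for all $j$ under certain hypotheses on the local groups \cite[Th. 2]{lrcc}.
\item
Adding MDS local codes to a $j$-maximum-sum-rank-distance ($j$-MSRD) outer code gives a partial $j$-MDS code with $\dd_h^c = B_h$ for all $h \leq j$ \cite[Ths. 3 and 4]{lrcc}.
\item
Let $g$ be the number of local groups, $N = gr$, $M = \max\{k,N-k\}$ and
\begin{equation}
L = \left\lfloor \frac{\delta}{k} \right\rfloor + \left\lfloor \frac{\delta}{N-k} \right\rfloor .
\label{eq L}
\end{equation}
There is an explicit partial MDP code of degree $\delta$ over $\F_{q^m}$, with $\dd_j^c = B_j$ for all $j \leq L$, whenever $q \geq r+\partial-1$ and
\begin{equation}
(N-k) \mid \delta, \qquad m \geq q^{M(L+2)-1}
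\label{eq old}
\end{equation}
\cite[Cors. 1 and 2]{lrcc}.
\end{enumerate}

Most of the difficulty lies in Item 3, which needs an $L$-MSRD code of degree $\delta$. In \cite[App. B]{lrcc}, this code comes from a chain of earlier results. One starts with a primitive normal element \cite{lenstra} and builds block Toeplitz superregular matrices as in \cite{almeida}. One then uses that superregularity survives multiplication by block-diagonal matrices over $\F_q$ \cite{mahmood}. Finally, one passes from a truncated power series to a code of the prescribed degree by \cite[Th. 3.1]{strongly}. Later work gave criteria for systematic MSRD codes and small examples found by computer \cite{systematic}, but we know of no shorter route to Item 3 in the literature.

Our main contribution is a proof of all three items that uses no link of this chain. We define the outer code by one equation (Construction \ref{const outer}). Being a kernel, it is automatically non-catastrophic. One lemma (Lemma \ref{lemma key}), applied twice, then gives its dimension, its degree and its column distances (Theorem \ref{th outer}). No criterion in terms of minors is needed, and any generator of the field extension will do. We obtain Item 3, with this outer code in place of the original one, for every $\delta$ and with $m$ polynomial in $N$ and $\delta$ (Theorem \ref{th main}).

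\begin{example} \label{example}
Take $n=6$, $k=4$, $r=5$, $\partial=2$ and $\delta=20$, as in \cite[Ex. 2]{lrcc}, so that $N=5$ and $L=25$. If $\F_{q^m} = \F_q(\alpha)$, our outer code has the $1 \times 5$ parity-check matrix with entries
$$ \sum_{u=1}^{21} \alpha^{4u(21-u)+bu} D^{u-1}, \qquad b = 0,1,2,3,4. $$
Appending to each block the sum of its five symbols gives a partial MDP code as soon as $m > 12584$. Condition (\ref{eq old}) asks for $m \geq q^{107}$.
\end{example}

We also shorten Items 1 and 2. In Theorem \ref{th bound}, a one-step recursion replaces the row reduction of the sliding generator matrix, and one sentence replaces the algorithm in \cite[App. A]{lrcc}. In Theorem \ref{th transfer}, a count of zeros replaces the analysis of extremal erasure patterns. This count gives both inequalities in $\dd_h^c = B_h$ for all $k$ and $r$, whereas the lower bound is written out in \cite{lrcc} for $r \mid k(h+1)$ and the upper bound for $r \mid k$.

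Several of the ideas that we use are known. Isolating one term of highest degree in a determinant is the method of \cite{almeida, mahmood}, where the exponents grow exponentially. Triangularizing over $\F_q$ and passing to a shortest bad window also appear in \cite{mahmood}. For $\delta = 0$, Lemma \ref{lemma key} is essentially the non-vanishing of a folded Wronskian \cite{forbes, guruswami}, and the argument by distinct degrees and rearrangement goes back to \cite{gabizon, forbes}. Quadratic exponents, which make a Toeplitz matrix a rescaled Vandermonde matrix, are classical in total positivity \cite{karlin}; see also \cite{pudlak} on totally nonsingular triangular matrices and tree codes. The closest construction that we know is that of weighted Reed--Solomon convolutional codes \cite{weighted}. These are MDP for the Hamming metric, and their generator matrices are Vandermonde matrices weighted by powers with quadratic exponents. Further constructions for the Hamming metric are compared in \cite{shi}. What we add is a parity check for which one leading-term argument handles the sum-rank metric and the degree of the code together.

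The paper has the following structure. Section \ref{sec prelim} fixes notation. Sections \ref{sec locality}, \ref{sec transfer} and \ref{sec outer} prove Items 1, 2 and 3, respectively. Section \ref{sec further} comments on unequal localities and on field sizes. Appendix \ref{app} checks that the whole range (\ref{eq old}) is covered.

\section{Background on Convolutional Codes} \label{sec prelim}

In this section, we recall the standard notions that we need, with their short justifications. Throughout, $\F$ is a finite field, $\N = \{0,1,2,\ldots\}$ and $[n] = \{1,2,\ldots,n\}$. The coefficients $v_t \in \F^n$ of a word $v = \sum_t v_t D^t \in \F[D]^n$ are its \textit{blocks}.

\subsection{Degree and Non-Catastrophic Codes}

\begin{definition}
An $(n,k)$ \textit{convolutional code} is a submodule $\C \subseteq \F[D]^n$ of rank $k$. A \textit{generator matrix} $G(D) = \sum_t G_t D^t$ has a basis of $\C$ as its rows, and is \textit{reduced} if the sum of its row degrees $e_1, \ldots, e_k$ is as small as possible. In that case, $\delta(\C) = \sum_i e_i$ is the \textit{degree} of $\C$ and $\mu(\C) = \max_i e_i$ is its \textit{memory}. The code is \textit{non-catastrophic} if one, hence every, generator matrix has a polynomial right inverse.
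\end{definition}

If $\F[D]^n/\C$ is torsion-free, then it is free, so $\C$ is a direct summand of $\F[D]^n$ and is non-catastrophic.

The leading coefficients of the rows of a reduced matrix are linearly independent, since a dependence would allow us to lower the largest row degree involved. Hence $\deg(uG) = \max_i (\deg u_i + e_i)$ for $u \in \F[D]^k$ (see \cite{forney}), and therefore
\begin{equation}
\dim_\F \{ v \in \C \mid \deg v < s \} = ks - \delta(\C), \quad \textrm{for all } s \geq \mu(\C).
\label{eq hilbert}
\end{equation}

\subsection{Hamming and Sum-Rank Column Distances}

Assume that $G_0$ has rank $k \geq 1$, as it does for a non-catastrophic code. Then the truncations $(v_0, \ldots, v_j)$ of the codewords form a space of dimension $k(j+1)$, and two operations are available.
\begin{itemize}
\item
\textit{Shifting}. If $v = uG \in \C$ and $v_0 = 0$, then $u_0 = 0$, so $D^{-1}v \in \C$.
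\item
\textit{Clearing}. Let $I \subseteq [n]$ index $k$ independent columns of $G_0$. By adding $D^{j+1}uG$ to $v \in \C$, for a suitable $u \in \F^k$, we may make $v_{j+1}$ vanish on $I$ without changing $v_0, \ldots, v_j$.
\end{itemize}

When $\F = \F_{q^m}$, we write $\Rk(y)$ for the dimension of the $\F_q$-span of the entries of a vector $y$. For blocks of length $N = gr$, the \textit{sum-rank weight} $\wt_{SR}$ \cite{multishot} is computed by cutting every block into $g$ consecutive \textit{pieces} of length $r$ and adding the ranks of all pieces. For a block $x$ of Hamming weight $\wt(x)$, we have
\begin{equation}
\Rk(x) \leq \wt_{SR}(x) \leq \wt(x).
\label{eq weights}
\end{equation}

\begin{definition}
The $j$th \textit{column distance} $\dd_j^c(\C)$ is the minimum of $\wt(v_0, \ldots, v_j)$ over all $v \in \C$ with $v_0 \neq 0$. Using $\wt_{SR}$ instead defines $\dd_{SR,j}^c(\C)$. A non-catastrophic $(N,k)$ code is \textit{$j$-MDS} if $\dd_j^c(\C) = (N-k)(j+1)+1$, and \textit{$j$-MSRD} if $\dd_{SR,j}^c(\C)$ takes this value.
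\end{definition}

\begin{lemma}[\textbf{\cite{strongly, mahmood}}] \label{lemma profile}
A non-catastrophic $(N,k)$ code satisfies $\dd_{SR,j}^c \leq \dd_j^c \leq (N-k)(j+1)+1$. If it is $j$-MSRD, then it is $h$-MSRD and $h$-MDS for all $h \leq j$.
\end{lemma}
\begin{proof}
We have $\dd_{SR,j}^c \leq \dd_j^c$ by (\ref{eq weights}), and $\dd_0^c \leq N-k+1$ by the Singleton bound. By clearing, both sequences of distances grow by at most $N-k$ at each step. Both claims follow.
\end{proof}

\section{Locality and the Singleton-Type Bound} \label{sec locality}

In this section, we prove Item 1. We first restate the definition of LRCCs in terms of blocks.

\begin{definition}[\textbf{\cite{lrcc}}]
An $(n,k)$ convolutional code is an \textit{$(n,k,r,\partial)$ LRCC} if $[n]$ is covered by \textit{local groups} $\Gamma_1, \ldots, \Gamma_g$, of size at most $r+\partial-1$, such that every block of every codeword has either no nonzero entries or at least $\partial$ nonzero entries in each $\Gamma_i$.
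\end{definition}

In particular, a block with $r$ zeros in a local group vanishes on that group. The case $j=0$ of the next theorem is the block bound of \cite{gopalan, kamath}, whose shortening argument we include for completeness.

\begin{theorem}[\textbf{\cite[Th. 2]{lrcc}}] \label{th bound}
Let $\C$ be an $(n,k,r,\partial)$ LRCC such that $G_0$ has rank $k$. Then $\dd_0^c(\C) \leq B_0$.

Suppose further that $k = \ell r$, that the local groups are disjoint and of size $r+\partial-1$, and that $G_0$ has rank $k$ on the union of some $\ell$ of them. The last condition follows from the others if $\dd_0^c(\C) = B_0$. Then $\dd_j^c(\C) \leq B_j$ for all $j \in \N$.
\end{theorem}
\begin{proof}
We show by induction on $\kappa \geq 1$ that every $\kappa$-dimensional subspace $V$ of the row space of $G_0$ has a nonzero word of weight at most
$$ |\supp V| - \kappa + 1 - (\lceil \kappa/r \rceil - 1)(\partial-1). $$
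For $\kappa \leq r$, this is the Singleton bound. For $\kappa > r$, project $V$ onto a group $\Gamma_i$ that meets $\supp V$. The image has some dimension $s \geq 1$ and distance at least $\partial$, so $s+\partial-1 \leq |\Gamma_i \cap \supp V| \leq r+\partial-1$. Thus the kernel has dimension $\kappa - s \geq \kappa - r$, and its support is smaller than that of $V$ by at least $s+\partial-1$. The claim for the kernel gives the claim for $V$. Taking $\kappa = k$ yields $\dd_0^c \leq B_0$.

In the second part, $B_j = (j+1)\eta + \partial$, where $\eta = n - \ell(r+\partial-1)$ is the number of coordinates outside $\ell$ groups. (There are at least $\ell$ groups, since $G_0$ has rank at most $r$ on each.) If $\dd_0^c = B_0 > \eta$, then no nonzero word $uG_0$ vanishes on $\ell$ groups, which is the rank condition.

Now let $I$ consist of $r$ coordinates from each of the $\ell$ given groups. A block that vanishes on $I$ vanishes on these groups. Hence $I$ indexes $k$ independent columns of $G_0$, and clearing gives $\dd_{j+1}^c \leq \dd_j^c + \eta$. The bound follows by induction on $j$.
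\end{proof}

\begin{remark}
Under the hypotheses of the second part, the proof shows that $B_j - \dd_j^c$ is non-decreasing. Hence equality at $j$ implies equality at all $h \leq j$, as asked in \cite[Remark 1]{lrcc}. See \cite[Prop. 10]{chen-barg} for a related bound and propagation property.
\end{remark}

\section{From Sum-Rank Outer Codes to Partial $j$-MDS Codes} \label{sec transfer}

In this section, we prove Item 2. From now on, $\F = \F_{q^m}$, $N = gr$ and $n = g(r+\partial-1)$, and $\Gamma_1, \ldots, \Gamma_g$ are the consecutive intervals of length $r+\partial-1$ in $[n]$.

\begin{definition}[\textbf{\cite{lrcc}}]
An $(n,k,r,\partial)$ LRCC $\C$ with these groups is \textit{partial $j$-MDS} if, for all $\Delta_i \subseteq \Gamma_i$ of size $r$, its restriction $\C_\Delta$ to the coordinates in $\Delta = \bigcup_i \Delta_i$ is a $j$-MDS $(N,k)$ code. It is \textit{partial MDP} if it is partial $L$-MDS, where $L$ is given by (\ref{eq L}) with $\delta = \delta(\C)$.
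\end{definition}

The following concatenation is that of \cite{lrcc}, which in turn follows the block constructions in \cite{rawat, universal}.

\begin{construction} \label{const global}
Let $A \in \F_q^{r \times (r+\partial-1)}$ generate an MDS code, so that any $r$ of its columns are independent. For $q \geq r+\partial-1$, a Vandermonde matrix will do. Given an $(N,k)$ \textit{outer code} $\C_{out} \subseteq \F[D]^N$, the \textit{global code} is
$$ \C_{glob} = \C_{out} \diag(A, A, \ldots, A) \subseteq \F[D]^n . $$
In other words, each piece $y \in \F^r$ of an outer codeword is replaced by $yA$.
\end{construction}

\begin{theorem}[\textbf{\cite[Ths. 3 and 4]{lrcc}}] \label{th transfer}
The code $\C_{glob}$ is an $(n,k,r,\partial)$ LRCC with the same degree and memory as $\C_{out}$. If $\C_{out}$ is $j$-MSRD, then $\C_{glob}$ is non-catastrophic and partial $j$-MDS, and
$$ \dd_h^c(\C_{glob}) = B_h, \quad \textrm{for } h = 0,1,\ldots,j. $$
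In particular, $\C_{glob}$ is partial MDP if $\C_{out}$ has degree $\delta$ and is $L$-MSRD.
\end{theorem}
\begin{proof}
Locality holds because $A$ generates a code of distance $\partial$, also over $\F$. Multiplication by a constant matrix of full row rank is injective, preserves the degrees of words, and preserves right invertibility. It therefore preserves the rank, the degree and the memory of a code, and the property of being non-catastrophic.

Let $\C_{out}$ be $j$-MSRD. The code $(\C_{glob})_\Delta$ is obtained from it by multiplying each piece by an invertible matrix over $\F_q$, which does not change its rank. So $(\C_{glob})_\Delta$ is $j$-MSRD, and by Lemma \ref{lemma profile} it is $h$-MDS for all $h \leq j$. In particular, $\C_{glob}$ is partial $j$-MDS.

Fix $h \leq j$ and put $K = k(h+1)-1$. We must show that the largest number of zeros in $(v_0, \ldots, v_h)$, over all $v \in \C_{glob}$ with $v_0 \neq 0$, is
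\begin{equation}
n(h+1) - B_h = K + \lfloor K/r \rfloor (\partial-1).
\label{eq zeros}
\end{equation}

Given such a $v$, let $y_1, \ldots, y_{g(h+1)}$ be the pieces of the first $h+1$ blocks of its outer codeword, and let $z_i = r - \Rk(y_i)$. Since $\C_{out}$ is $h$-MSRD, $\sum_i z_i \leq K$. The columns of $A$ annihilated by $y_i$ lie in a subspace of $\F_q^r$ of dimension $z_i$. So $y_iA$ has at most $z_i$ zeros if $z_i < r$, and it has $z_i + \partial-1$ zeros if $z_i = r$. The second case occurs at most $\lfloor K/r \rfloor$ times. Hence the number of zeros is at most (\ref{eq zeros}).

Conversely, fix $\Delta$. The truncations of $(\C_{glob})_\Delta$ to $h+1$ blocks form a space of dimension $K+1$. So there is $v \in \C_{glob}$ such that the truncation of $v_\Delta$ is nonzero and ends with $K$ zeros. Let $t$ index its first nonzero block, and put $s = h+1-t$. If $t \geq 1$, then $ks \leq K$, so the shifted codeword $D^{-t}v_\Delta$ has at least $ks$ zeros in its first $s$ blocks. This is impossible in an $(s-1)$-MDS code. Thus $v_0 \neq 0$. The $K$ final zeros fill $\lfloor K/r \rfloor$ whole sets $\Delta_i$, and each of these forces $\partial-1$ more zeros in $v$. Hence (\ref{eq zeros}) is attained.
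\end{proof}

\section{Explicit MSRD and Partial MDP Convolutional Codes} \label{sec outer}

In this section, we construct the outer code and deduce Item 3. Fix $1 \leq k < N$ and $\delta \in \N$, and set
$$ c = N-k, \qquad w = c + \delta, \qquad \gamma = \lceil k/c \rceil, \qquad T = \lfloor \delta/k \rfloor + 1 . $$
Since $\max\{c,k\} \leq c\gamma \leq k+c-1$, we have
\begin{equation}
N/2 \leq c\gamma \leq N-1 .
\label{eq gamma}
\end{equation}
We identify a block in $\F^N$ with the polynomial in $\F[X]$, of degree less than $N$, that has its entries as coefficients.

\begin{construction} \label{const outer}
Let $q$ be any prime power, let
\begin{equation}
m > m_0 = (N-1) \left( T + \frac{\delta}{c} \right) \left( c + \frac{\delta}{2} \right)^2 ,
\label{eq new}
\end{equation}
and choose any $\alpha$ such that $\F = \F_{q^m} = \F_q(\alpha)$. Define the \textit{syndrome} of $x = \sum_t x_t D^t \in \F[D]^N$ as
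$$ S(x) = \sum_{t \in \N} \sum_{u=1}^{w} \alpha^{\gamma u(w-u)} \, x_t(\alpha^u) \, Z^{ct+u} \in \F[Z], $$
and let $\C_{out} = \{ x \in \F[D]^N \mid S(x) = 0 \}$.
\end{construction}

The map $S$ is $\F$-linear and $S(Dx) = Z^c S(x)$, so $\C_{out}$ is a convolutional code. The weights $\alpha^{\gamma u(w-u)}$ are chosen so that, after rescaling rows and columns, the matrix of $S$ is a band cut out of a Vandermonde matrix. The next lemma exploits this: if the diagonal of a minor stays in the band, then its leading term survives the cut.

\begin{lemma} \label{lemma key}
Let $1 \leq R \leq cT+\delta$. For $a \in [R]$, let $t_a \in \N$ and let $f_a \in \F_q[X]$ be nonzero of degree less than $N$. Assume that the integers $p_a = Nt_a + \deg f_a$ are strictly increasing, and that $ct_a < a$ for all $a$. Then the $R$ syndromes $S(f_a D^{t_a})$ are $\F$-linearly independent modulo $Z^{R+1}$.
\end{lemma}
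\begin{proof}
For $a,i \in [R]$, write $u = i - ct_a$. The coefficient of $Z^i$ in $S(f_aD^{t_a})$ is $P_{a,i}(\alpha)$, where
$$ P_{a,i}(X) = \begin{cases} X^{\gamma u(w-u)} f_a(X^u) & \textrm{if } 1 \leq u \leq w, \\ 0 & \textrm{otherwise.} \end{cases} $$
By (\ref{eq gamma}), every nonzero entry of the matrix $P$ has degree at most
$$ \gamma u(w-u) + (N-1)u \leq \frac{N-1}{c} \, u(w+c-u) \leq \frac{N-1}{c} \left( c + \frac{\delta}{2} \right)^2 . $$
So $\det P \in \F_q[X]$ has degree at most $m_0 < m$. Since $\alpha$ has degree $m$ over $\F_q$, it suffices to show that $\det P$ is not the zero polynomial.

First, the diagonal entries are nonzero, that is, $ct_a < a \leq c(t_a+1)+\delta$. The left inequality is assumed. If $t_a+1 \geq T$, the right one follows from $a \leq cT+\delta$. Otherwise $k(t_a+1) \leq \delta$, and then
$$ a \leq p_a + 1 \leq N(t_a+1) \leq c(t_a+1) + \delta . $$

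Second, substituting $u = i-ct_a$ in $\gamma u(w-u) + u \deg f_a$ shows that every nonzero entry has degree
$$ \deg P_{a,i} = \lambda_a i + \gamma i(w-i) + \beta_a, \quad \textrm{where } \lambda_a = 2c\gamma t_a + \deg f_a $$
and $\beta_a$ does not depend on $i$. Hence a nonzero term $\pm \prod_a P_{a,\sigma(a)}$ of $\det P$ has degree $\sum_a \lambda_a \sigma(a)$ plus a constant independent of the permutation $\sigma$. Now $\lambda_a = p_a + (2c\gamma - N)t_a$ is strictly increasing, by (\ref{eq gamma}) and because $t_a = \lfloor p_a/N \rfloor$ is non-decreasing. By the rearrangement inequality, the identity is the only permutation that maximizes $\sum_a \lambda_a \sigma(a)$: swapping an inverted pair strictly increases the sum. Thus no other term can cancel the leading monomial of the diagonal term, and $\det P \neq 0$.
\end{proof}

We now apply the lemma twice, first to unit vectors and then to a codeword of small rank.

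\begin{theorem} \label{th outer}
The code $\C_{out}$ in Construction \ref{const outer} is a non-catastrophic $(N,k)$ convolutional code of degree $\delta$. It is $L$-MSRD for every decomposition $N = gr$.
\end{theorem}
\begin{proof}
If $0 \neq p \in \F[D]$ and $px \in \C_{out}$, then $p(Z^c)S(x) = 0$, so $x \in \C_{out}$. Hence $\F[D]^N/\C_{out}$ is torsion-free, and $\C_{out}$ is non-catastrophic.

Next, $S$ maps the words of degree less than $s$ into the span of $Z, Z^2, \ldots, Z^{cs+\delta}$. This map is onto for $s = T$. Indeed, $R = cT+\delta$ is less than $NT$, and Lemma \ref{lemma key} applies to the first $R$ unit vectors, namely the words $X^bD^t$ with $0 \leq b < N$ and $Nt+b = a-1$, for $a \in [R]$. Since $S(Dx) = Z^cS(x)$, the map is then onto for all $s \geq T$, and its kernel has dimension $Ns - (cs+\delta) = ks-\delta$. By (\ref{eq hilbert}), $\C_{out}$ has rank $k$ and degree $\delta$.

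Finally, let $x \in \C_{out}$ with $x_0 \neq 0$, and put $\rho_t = \Rk(x_t)$. By (\ref{eq weights}) and Lemma \ref{lemma profile}, it suffices to prove that $\rho_0 + \cdots + \rho_L > c(L+1)$. If this fails, take the least $h \leq L$ such that
$$ R = \rho_0 + \cdots + \rho_h \leq c(h+1). $$
Then $1 \leq R \leq c(L+1) \leq cT+\delta$. Expanding the entries of $x_t$ in a basis of their $\F_q$-span, we write $x_t$ as an $\F$-linear combination of $\rho_t$ independent polynomials in $\F_q[X]$. By Gaussian elimination, we may take them of distinct degrees. Listing these polynomials by increasing $t$, and then by increasing degree, we obtain
$$ \sum_{t=0}^h x_t D^t = \sum_{a=1}^R \xi_a f_a D^{t_a}, \qquad \xi_a \in \F, $$
where $Nt_a + \deg f_a$ is strictly increasing. By the minimality of $h$, we have $a > \rho_0 + \cdots + \rho_{t_a-1} \geq ct_a$, so Lemma \ref{lemma key} applies. The blocks $x_t$ with $t > h$ contribute to $S(x)$ only powers $Z^i$ with $i > c(h+1) \geq R$. Therefore
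$$ \sum_{a=1}^R \xi_a S(f_aD^{t_a}) \equiv S(x) = 0 \pmod{Z^{R+1}} . $$
Hence all $\xi_a$ are zero, which contradicts $x_0 \neq 0$.
\end{proof}

We arrive at the main result.

\begin{theorem} \label{th main}
Let $N = gr$, $n = g(r+\partial-1)$, $1 \leq k < N$ and $\delta \in \N$. Let $q \geq r+\partial-1$ be a prime power, or more generally, assume that an $(r+\partial-1,r)$ MDS code over $\F_q$ is given. If (\ref{eq new}) or (\ref{eq old}) holds, then there is an explicit non-catastrophic $(n,k,r,\partial)$ LRCC over $\F_{q^m}$, of degree $\delta$, that is partial MDP and satisfies
$$ \dd_j^c = (n-k)(j+1) - \left( \left\lceil \frac{k(j+1)}{r} \right\rceil - 1 \right)(\partial - 1) + 1, \quad \textrm{for } j = 0,1,\ldots,L. $$
\end{theorem}
\begin{proof}
Under (\ref{eq new}), use Construction \ref{const outer} as the outer code in Construction \ref{const global}, and apply Theorems \ref{th outer} and \ref{th transfer}. If $\delta \geq 1$, then (\ref{eq old}) implies (\ref{eq new}) by Lemma \ref{lemma compare} in Appendix \ref{app}.

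There remains the block case $\delta = L = 0$ of (\ref{eq old}), in which $m \geq 2^{2M-1} \geq 2M \geq N$. For $m \geq N$, the Gabidulin code \cite{gabidulin} is an explicit $k$-dimensional subspace of $\F_{q^m}^N$ whose nonzero words have rank at least $N-k+1$. Its generator matrix defines a $0$-MSRD convolutional code of degree $0$, and Theorem \ref{th transfer} applies again.
\end{proof}

\section{Further Remarks} \label{sec further}

\subsection{Unequal Local Codes}

Construction \ref{const outer} does not depend on $g$, $r$ or $\partial$, and the proof of Theorem \ref{th outer} bounds the ranks of whole blocks. Hence $\C_{out}Q$ is $L$-MDS for every invertible $Q \in \F_q^{N \times N}$. In particular, the local codes may be any MDS codes over $\F_q$ with dimensions $r_1 + \cdots + r_g = N$, as in \cite[Sec. 6.1]{lrcc}. Keeping any $r_i$ coordinates of the $i$th group, for each $i$, still leaves an $L$-MDS code.

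\subsection{Field Size}

The threshold $m_0$ is polynomial in $N$ and $\delta$ and does not depend on $q$. For $\partial = 2$, one may take $q = 2$ and a single parity as the local code. The global field is nevertheless large, as Example \ref{example} shows. We have chosen the exponents to keep the proof short, and we do not claim that $m_0$ is close to optimal.

\appendix

\section{A Comparison of Extension Degrees} \label{app}

In this appendix, we verify that the polynomial threshold (\ref{eq new}) lies below the exponential threshold (\ref{eq old}) even for small parameters.

\begin{lemma} \label{lemma compare}
If $\delta \geq 1$ and $c \mid \delta$, then $m_0 < 2^{E-1}$, where $E = M(L+2)$.
\end{lemma}
\begin{proof}
Here $m_0 = (N-1)(L+1)(c+\delta/2)^2$. We have $(N-1)(L+1) < 2E$ and $c + \delta/2 = c(\delta/c+2)/2 \leq E/2$. Hence $m_0 < E^3/2$, which is at most $2^{E-1}$ for $E \geq 10$. If $E \leq 9$, then $L \geq 1$ forces $M \leq 3$, and only the following cases occur:
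$$ \begin{array}{c|ccccccc}
(c,k,\delta) & (1,1,1) & (1,1,2) & (1,1,3) & (1,2,1) & (2,2,2) & (1,3,1) & (2,3,2) \\
\hline
m_0 & 6.75 & 20 & 43.75 & 9 & 81 & 13.5 & 72 \\
2^{E-1} & 8 & 32 & 128 & 32 & 128 & 256 & 256
\end{array} $$
The inequality holds in each of them.
\end{proof}

\end{document}
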